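\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Lah polynomials with marked roots and real exponents:\\
total positivity beyond the Toeplitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
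\maketitle

\begin{abstract}
P\'etr\'eolle and Sokal proved that a Toeplitz-totally positive weight
sequence $\bphi$ gives a totally positive Lah triangle whose row-generating
polynomials are coefficientwise Hankel-totally positive. We extend their
theorem, over an arbitrary partially ordered commutative ring, in two ways.
First, each linear factor of the generating function of $\bphi$ can carry its
own root weight, and both conclusions persist. Second, these factors can be
raised to arbitrary powers $\ge 1$. This in general destroys Toeplitz-total
positivity, but the triangle remains totally positive, and for real weights so
does the Hankel matrix. The proofs rest on the coefficientwise total positivity
of a banded production matrix, which we obtain from the Capelli and Cayley
identities and Schur--Weyl duality. A converse shows that this family of
production matrices is the largest possible. We also give, for real weights and
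each order $r$, a necessary and sufficient condition for Hankel-total
positivity of order $r$, and show that it is not sufficient for polynomial
weights.
\end{abstract}

\noindent{\bf Key Words:} Lah polynomial, increasing tree, production matrix,
total positivity, Hankel-total positivity, Capelli identity, Schur positivity.

\medskip\noindent{\bf MSC codes:} 05A15 (Primary); 05A20, 05E05, 15B48, 44A60
(Secondary).

\section{Introduction and statement of main results}

A real sequence has a totally positive Hankel matrix exactly when it is a
Stieltjes moment sequence. For a sequence of polynomials one can ask for much
more, namely that every Hankel minor have nonnegative coefficients. The main
source of such sequences is the theory of branched continued fractions and
production matrices of P\'etr\'eolle, Sokal and Zhu \cite{PSZ}.

P\'etr\'eolle and Sokal \cite{PS} applied this theory to forests. An
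\emph{increasing ordered tree} is a rooted tree with integer labels that
increase away from the root, and with a linear order on the children of each
vertex. Give each vertex with $i$ children the weight $\phi_i$. The
\emph{generic Lah polynomial} $L_{n,k}(\bphi)$ is the total weight of the
unordered forests of $k$ such trees on the vertex set $[n]$, and
$L_n(\bphi,y)=\sum_k L_{n,k}(\bphi)\,y^k$. Write TP$_r$ for ``all minors of
size $\le r$ are nonnegative''. Their main theorem \cite[Theorem~1.1]{PS} says
that if $\bphi$ is Toeplitz-TP$_r$ in a partially ordered commutative ring,
then
\begin{itemize}
\item[(a)] the triangle $(L_{n,k}(\bphi))_{n,k\ge0}$ is TP$_r$;
\item[(b)] $(L_n(\bphi,y))_{n\ge0}$ is Hankel-TP$_r$, coefficientwise in $y$;
\item[(c)] $(L_{n+1,1}(\bphi))_{n\ge0}$ is Hankel-TP$_r$.
\end{itemize}

This theorem has since been developed in two directions. Zhu
\cite{Zhu21,Zhu24} and Deb, Dyachenko, P\'etr\'eolle and Sokal \cite{DDPS}
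extended the production-matrix argument to other exponential Riordan arrays.
In particular, \cite{Zhu21} attaches a new parameter to one linear factor of
$\Phi(u)=\sum_i\phi_iu^i$, and \cite{DDPS} treats quadratic $\Phi$, where the
production matrix is quadridiagonal. Very recently Zhu \cite{Zhu26} proved by
probabilistic methods that (c) implies (b) when the weights are \emph{real
numbers} and $r=\infty$. In that result the only indeterminates are those that
count components.

Here we shall attach parameters to any number of linear factors, and keep all
of them indeterminate. Let us first define the polynomials. Let
$\bzeta=(\zeta_i)_{i\ge0}$ be a second sequence, with
$Z(u)=\sum_i\zeta_iu^i$, and allow some trees of the forest to be
\emph{marked}. The root of a marked tree gets weight $\zeta_i$ if it has $i$
children; every other vertex keeps its weight $\phi_i$. Let
$L_{n,k}(\bphi,\bzeta)$ be the total weight of the forests on $[n]$ with $k$
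unmarked trees and any number of marked ones, and put
$L_n(\bphi,\bzeta,y)=\sum_kL_{n,k}(\bphi,\bzeta)\,y^k$. Let
$T_n(\bphi,\bzeta)$ be the total weight of the marked trees on $[n]$. Thus
$L_{n,k}(\bphi,\bm 0)=L_{n,k}(\bphi)$ and $T_n(\bphi,\bphi)=L_{n,1}(\bphi)$.
We use the notation
\[
 (1+xu)^{b/x}\;=\;\sum_{k\ge0} b(b-x)\cdots\bigl(b-(k-1)x\bigr)\,\frac{u^k}{k!}\,,
\]
which involves no division by $x$. Our main result is the following.

\begin{theorem}[Total positivity with marked roots and exponents]\label{main}
Fix $1\le r\le\infty$ and $m\ge0$. Let $R$ be a partially ordered commutative
ring, let $\bpsi$ be a Toeplitz-TP$_r$ sequence in $R$ with ordinary generating
function $\Psi(u)$, and let $x_1,\dots,x_m$, $b_1,\dots,b_m$, $c_0,\dots,c_m$
be nonnegative elements of $R$. Define $\bphi$ and $\bzeta$ by
\begin{equation}\label{PhiZ}
 \Phi(u)=\Psi(u)\prod_{j=1}^m(1+x_ju)^{1+b_j/x_j},\qquad
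 Z(u)=\Phi(u)\Bigl(c_0+\sum_{j=1}^m\frac{c_j}{1+x_ju}\Bigr).
\end{equation}
Then:
\begin{itemize}
\item[(a)] The triangle $(L_{n,k}(\bphi,\bzeta))_{n,k\ge0}$ is TP$_r$ in $R$.
\end{itemize}
If either $\bb=\bm0$ or $R=\R$, then also:
\begin{itemize}
\item[(b)] $(L_n(\bphi,\bzeta,y))_{n\ge0}$ is Hankel-TP$_r$ in $R[y]$ with the
coefficientwise order.
\item[(c)] $(T_{n+1}(\bphi,\bzeta))_{n\ge0}$ is Hankel-TP$_r$ in $R$.
\end{itemize}
\end{theorem}

The entries in (a) turn out to be polynomials in $\bpsi,\bx,\bb,\bc$ with
integer coefficients, so they make sense even if $R$ does not contain $\Q$.
The theorem of \cite{PS} is the case $m=0$: take $c_0=0$ for (a) and (b), and
$c_0=1$ for (c).

Setting $c_1=\dots=c_m=0$, we obtain the original conclusions under a weaker
hypothesis:

\begin{corollary}[Real exponents]\label{cor.exp}
Let $\bpsi$ be a real Toeplitz-TP$_r$ sequence, and let $x_j\ge0$ and
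$\theta_j\ge1$ be real. Then all three conclusions of
\cite[Theorem~1.1]{PS} hold for
$\Phi(u)=\Psi(u)\prod_{j=1}^m(1+x_ju)^{\theta_j}$.
\end{corollary}

Setting instead $\Psi=1$ and $\bb=\bm0$, we obtain a refinement of the
multivariate Lah polynomials of positive type. In an \emph{$m$-ary tree} each
edge has a type $j\in[m]$, and each vertex has at most one child of each type.

\begin{corollary}[Multivariate Lah and Eulerian polynomials]\label{cor.mv}
\hfill
\begin{itemize}
\item[(a)] Weight the unordered forests of increasing $m$-ary trees on $[n]$ by
$x_j$ for each edge of type $j$, and by $y+\sum_{j\in S}c_j$ for each root,
where $S$ is the set of types missing at that root. The resulting sequence of
polynomials is coefficientwise Hankel-totally positive, jointly in $\bx,\bc,y$.
\item[(b)] Let
$\mathcal D=\sum_j x_j\bigl(\sum_{l\ne j}x_l\bigr)\partial/\partial x_j$.
Then $\bigl((\mathcal D+\sum_j\gamma_jx_j)^n\,1\bigr)_{n\ge0}$ is
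coefficientwise Hankel-totally positive, jointly in $\bx$ and
$\gamma_1,\dots,\gamma_m$.
\end{itemize}
\end{corollary}

{\bf Remarks.}
1. In Corollary~\ref{cor.exp} the sequence $\bphi$ need not even be
nonnegative: $(1+u)^{3/2}$ has $\phi_3=-1/16$. The bound $\theta_j\ge1$ cannot
be lowered. Indeed, for $\Phi=(1+u)^\theta$ we have
$L_{n+1,1}=\prod_{i=1}^n(i\theta-i+1)$, and for $0<\theta<1$ this takes
negative values unless $1/(1-\theta)$ is an integer.

2. The case $m=1$, $b_1=0$ of Theorem~\ref{main} is essentially in
\cite{Zhu21}. For $m=1$, $\Psi=1$, part~(a) concerns generalized Stirling
numbers and follows from Brenti \cite{Brenti}. Corollary~\ref{cor.mv}(b) is
known when all $\gamma_j=1$ \cite{PSZ,PS}, and for $m=2$ it concerns the
polynomials of Carlitz and Scoville \cite{CS}. When $r=\infty$ and
$\bpsi,\bx,\bb$ are real numbers, parts (b) and (c) can also be derived using
the lifting and composition results of \cite{Zhu26}. Those results say nothing
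about coefficients in $\bx$.

3. The explicit linear factors in \eqref{PhiZ} are needed. The choice
$c_0=0$, $c_j=cx_j$, $\Psi=1$, $\bb=\bm0$ gives $Z=c\Phi'$, which makes sense
for every $\bphi$. For $\phi_0=1$ and $y=0$, the coefficient of $c^2$ in
$L_1L_3-L_2^2$ is then $6\phi_1\phi_3+2\phi_1^2\phi_2-4\phi_2^2$. The
elementary symmetric functions $\phi_i=e_i$ are Toeplitz-totally positive in
the Schur order, but for them this coefficient is
$2s_{31}-2s_{22}+6s_{211}+4s_{1111}$. \hfill$\blacksquare$

\medskip

The proof uses production matrices. With $\partial=d/du$, let
$[\Phi\partial+Z]$ be the matrix of the operator $\Phi\partial+Z$ in the basis
$u^k/k!$:
\begin{equation}\label{matrix}
 [\Phi\partial+Z]_{ik}\;=\;\frac{i!}{k!}\,\bigl(k\phi_{i-k+1}+\zeta_{i-k}\bigr),
 \qquad i,k\ge0,
\end{equation}
where terms with negative subscripts vanish. This is the production matrix of
the triangle $L_{n,k}(\bphi,\bzeta)$. The key step is:

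\begin{proposition}[Total positivity of the production matrix]\label{key}
Let $Q(u)=\prod_{j=1}^m(1+x_ju)$ and
\[
 K_{\bc}\;=\;Q(u)\Bigl(\partial+c_0+\sum_{j=1}^m\frac{c_j}{1+x_ju}\Bigr).
\]
Every minor of $[K_{\bc}]$ is a polynomial in $\bx,\bc$ with nonnegative
integer coefficients.
\end{proposition}

We do not factor this matrix into bidiagonal ones. We lift its $N\times N$
minors to a differential operator on $N\times N$ matrices, and write their
coefficients as traces of positive semidefinite operators. The idea of drawing
total positivity from positive semidefinite operators on tensor space appears,
for a different problem, in the work of Karp and Purbhoo \cite{KP} and of Karp,
Mukhin and Tarasov \cite{KMT}.

The form of $Z$ in \eqref{PhiZ} may look special, but it is forced:

\begin{theorem}[Classification of the production matrices]\label{converse}
Let $\bphi,\bzeta$ be real sequences with $\phi_0>0$. The following are
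equivalent:
\begin{itemize}
\item[(i)] $[\Phi\partial+y\Phi+sZ]$ is totally positive for all $y,s\ge0$.
\item[(ii)] $\bphi$ is Toeplitz-totally positive, and
$Z=\Phi\cdot\bigl(c_0+\sum_{j\ge1}c_j/(1+x_ju)\bigr)$, where the $-1/x_j$ are
the distinct zeros of $\Phi$, $c_j\ge0$ and $\sum_j c_j<\infty$.
\end{itemize}
\end{theorem}

Finally, we determine the exact hypothesis for conclusion (b) of \cite{PS} when
the weights are real, at every order $r$. We also show that no such criterion
can replace Theorem~\ref{main} for polynomial weights.

\begin{theorem}[From trees to forests]\label{lift}
\hfill
\begin{itemize}
\item[(a)] Let $\bphi$ be real and $1\le r\le\infty$. Then
$(L_n(\bphi,y))_{n\ge0}$ is coefficientwise Hankel-TP$_r$ if and only if
$(L_{n+1,1}(\bphi))_{n\ge0}$ is Hankel-TP$_r$.
\item[(b)] There is a sequence $\bphi$ in $\Q[x]$ for which
$(L_{n+1,1}(\bphi))_{n\ge0}$ is coefficientwise Hankel-totally positive, while
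$(L_n(\bphi,y))_{n\ge0}$ is not coefficientwise Hankel-TP$_2$.
\end{itemize}
\end{theorem}

The case $r=\infty$ of (a) is Zhu's theorem \cite{Zhu26}. Our proof is a
truncated, algebraic version of his sum-of-squares expansion and uses no
representing measure.

One case of Theorem~\ref{main} is left open: we do not prove (b) and (c) for
$\bb\ne\bm0$ in a general ring.

Section~\ref{sec.prelim} collects the known facts that we need.
Section~\ref{sec.key} proves Proposition~\ref{key}. Section~\ref{sec.ring}
deduces the parts of Theorem~\ref{main} that hold in every ring, and
Section~\ref{sec.real} proves Theorem~\ref{lift} and the remaining real case.
Section~\ref{sec.converse} proves Theorem~\ref{converse}, and
Section~\ref{sec.open} discusses the open case.

\section{Preliminaries}\label{sec.prelim}

\subsection{Total positivity and production matrices}

A \emph{partially ordered commutative ring} is a commutative ring with a set
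$\mathcal P$ of nonnegative elements that contains $0$ and $1$, is closed under
sums and products, and satisfies $\mathcal P\cap(-\mathcal P)=\{0\}$.
Polynomial rings carry the coefficientwise order. A sequence $(a_n)$ is
\emph{Hankel-TP$_r$} or \emph{Toeplitz-TP$_r$} if $(a_{i+j})_{i,j\ge0}$ or
$(a_{i-j})_{i,j\ge0}$, respectively, is TP$_r$. By the Cauchy--Binet formula, a
product of row-finite TP$_r$ matrices is TP$_r$. We quote two facts from
\cite[Sections~2.3 and~3.3]{PS}:
\begin{itemize}
\item[(F1)] If $P$ is row-finite and TP$_r$, then $((P^n)_{00})_{n\ge0}$ is
Hankel-TP$_r$.
\item[(F2)] If $\bpsi$ is Toeplitz-TP$_r$, then the matrix
$[\Psi]=\bigl(\frac{i!}{k!}\psi_{i-k}\bigr)_{i,k\ge0}$ is TP$_r$.
\end{itemize}

The standard induction for output matrices \cite[Section~2.3]{PS} also works
when the production matrix changes at each step:

\begin{lemma}\label{varying}
Let $P_0,P_1,\dots$ be row-finite TP$_r$ matrices. Then the matrix $A$ with
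entries $a_{nk}=(P_{n-1}\cdots P_1P_0)_{0k}$ is TP$_r$.
\end{lemma}

\begin{proof}
We show by induction on $n$, for all such sequences at once, that rows
$0,\dots,n$ of $A$ form a TP$_r$ matrix. Row $0$ is $(1,0,0,\dots)$. Let $A'$
be built in the same way from $P_1,P_2,\dots$. Rows $1,\dots,n$ of $A$ are rows
$0,\dots,n-1$ of $A'P_0$, so they form a TP$_r$ matrix. A minor that uses row
$0$ either vanishes or equals a smaller minor that does not.
\end{proof}

\subsection{Generating functions}

Take $\bphi,\bzeta$ to be indeterminates. Let $U(t)$ and $C(t)$ be the
exponential generating functions of the unmarked and the marked trees.
Deleting the root gives \cite{BFS}
\begin{equation}\label{ode}
 U'=\Phi(U),\qquad C'=Z(U),\qquad U(0)=C(0)=0 .
\end{equation}
By the exponential formula, $L_{n,k}(\bphi,\bzeta)=n!\,[t^n]\,e^{C}U^k/k!$.
With $D=\Phi\partial+Z$ we have $\frac{d}{dt}\bigl(e^Cg(U)\bigr)=e^C(Dg)(U)$
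for every series $g$. Hence
\begin{equation}\label{output}
 L_{n,k}(\bphi,\bzeta)\;=\;\bigl(D^n\,u^k/k!\bigr)\big|_{u=0}\;=\;([D]^n)_{0k}.
\end{equation}
Summing over the two choices for each tree, we also have
\begin{equation}\label{rowgen}
 L_n(\bphi,\bzeta,y)\;=\;L_{n,0}(\bphi,\bzeta+y\bphi).
\end{equation}
These are identities between integer polynomials, so they hold in every
commutative ring.

\subsection{Schur polynomials and matrix derivatives}

Fix $N\ge1$ and let $V=\prod_{a<b}(u_a-u_b)$. For
$J=\{j_1>\dots>j_N\ge0\}$ put $a_J=\det(u_a^{j_b})_{a,b=1}^N$. Then
$a_J=Vs_\lambda$, where $\lambda_b=j_b-N+b$ and $s_\lambda$ is the Schur
polynomial. It has nonnegative coefficients.

Let $M$ be an $N\times N$ matrix of indeterminates. We identify a symmetric
polynomial $g(u_1,\dots,u_N)$ with the polynomial $g(M)$ obtained by evaluating
$g$ at the eigenvalues of $M$. Put $\partial_{ab}=\partial/\partial M_{ab}$ and
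$\Omega=\det(\partial_{ab})_{a,b=1}^N$. We need three classical facts.

\begin{itemize}
\item[(F3)] \emph{Capelli identity} \cite{HU}:
$\det(M)\,\Omega\,s_\lambda(M)=\prod_{a=1}^N(\lambda_a+N-a)\,s_\lambda(M)$.
\item[(F4)] \emph{Cayley identity for all minors} \cite{CSS}: if
$I,J\subseteq[N]$ have size $k$ and
$\Omega_{IJ}=\det(\partial_{ab})_{a\in I,\,b\in J}$, then
\[
 \Omega_{IJ}(\det M)^\gamma=\gamma(\gamma+1)\cdots(\gamma+k-1)\,
 (\det M)^{\gamma-1}\,\epsilon(I,J)\det M_{I^cJ^c},
\]
where the sign $\epsilon(I,J)$ does not depend on $\gamma$.
\item[(F5)] \emph{Schur--Weyl duality} \cite[Chapter~7, Appendix~2]{Stanley}:
the trace of $M^{\otimes d}$ on any $GL_N(\R)$-invariant subspace of
$(\R^N)^{\otimes d}$ is a sum of Schur polynomials. Every $s_\lambda$ with
$|\lambda|=d$ and at most $N$ parts is the trace on some such subspace.
\end{itemize}

The operator $u_1\cdots u_N\,\partial_{u_1}\cdots\partial_{u_N}$ multiplies
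$a_J$ by $j_1\cdots j_N$, which is the eigenvalue in (F3). Therefore, for every
symmetric polynomial $g$,
\begin{equation}\label{radial}
 \Omega g\;=\;V^{-1}\,\partial_{u_1}\cdots\partial_{u_N}(Vg).
\end{equation}

\section{Total positivity of the production matrix}\label{sec.key}

Let $g_0,\dots,g_m$ be polynomials in $M$. Expand $\Omega(g_0g_1\cdots g_m)$ by
the Leibniz rule. For $\bk=(k_0,\dots,k_m)$ with $\sum_jk_j=N$, let
$B_{\bk}(g_0,\dots,g_m)$ be the sum of the terms in which exactly $k_j$
derivatives fall on $g_j$. Then $B_{\bk}$ is multilinear, and
\begin{equation}\label{leibniz}
 \Omega(g_0\cdots g_m)=\sum_{\bk}B_{\bk}(g_0,\dots,g_m).
\end{equation}
We first show that each of these pieces preserves Schur positivity, and then
compute what happens when $g_j$ is a power of a determinant.

\begin{lemma}[Schur positivity of the Leibniz terms]\label{schur}
If $g_0,\dots,g_m$ are Schur polynomials, then $B_{\bk}(g_0,\dots,g_m)$ is a
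linear combination of Schur polynomials with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $d_j=\deg g_j$ and $d=\sum_jd_j$; we may assume $d\ge N$. By (F5) we have
$g_j(M)=\tr(\Pi_jM^{\otimes d_j})$, where $\Pi_j$ is the orthogonal projection
onto an invariant subspace of $(\R^N)^{\otimes d_j}$. The orthogonal complement
is invariant too, because $(M^{\otimes d_j})^{\rm T}=(M^{\rm T})^{\otimes d_j}$.
So $\Pi=\Pi_0\otimes\dots\otimes\Pi_m$ is positive semidefinite and commutes
with $M^{\otimes d}$, and
\[
 g_0\cdots g_m=\tr(\Pi M^{\otimes d}).
\]
The $d$ tensor positions are divided into blocks of sizes $d_0,\dots,d_m$.

The derivative $\partial_{ab}$ replaces $M$ by the matrix unit $E_{ab}$ in one
position. Hence $\Omega$ acts by choosing a set $S$ of $N$ positions and
replacing the factor $M^{\otimes N}$ in those positions by
\[
 \sum_{\tau,\sigma\in\mathfrak S_N}\sgn(\sigma)\bigotimes_{i=1}^N
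 E_{\tau(i),\sigma\tau(i)}\;=\;\varepsilon\varepsilon^{\rm T},
 \qquad
 \varepsilon=\sum_{\tau\in\mathfrak S_N}\sgn(\tau)\,
 e_{\tau(1)}\otimes\dots\otimes e_{\tau(N)} .
\]
Here $e_1,\dots,e_N$ is the standard basis of $\R^N$. Let
$\iota_S\colon(\R^N)^{\otimes(d-N)}\to(\R^N)^{\otimes d}$ be the map that
inserts $\varepsilon$ in the positions $S$, and put
$\Pi_S=\iota_S^{\rm T}\,\Pi\,\iota_S$. We obtain
\[
 B_{\bk}(g_0,\dots,g_m)=\sum_S\tr\bigl(\Pi_S\,M^{\otimes(d-N)}\bigr),
\]
where $S$ runs over the sets having $k_j$ positions in block $j$ for each $j$.

Each $\Pi_S$ is positive semidefinite. Since
$M^{\otimes N}\varepsilon=\det(M)\,\varepsilon$, we have
\[
 M^{\otimes d}\iota_S=\det(M)\,\iota_SM^{\otimes(d-N)},\qquad
 \iota_S^{\rm T}M^{\otimes d}=\det(M)\,M^{\otimes(d-N)}\iota_S^{\rm T}.
\]
It follows that $\Pi_S$ commutes with $M^{\otimes(d-N)}$. Its eigenspaces are
therefore invariant subspaces, and its eigenvalues are nonnegative. Applying
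(F5) to each eigenspace completes the proof.
\end{proof}

\begin{lemma}[Powers of determinants]\label{powers}
Let $h_j=\det(I+x_jM)$, and let $\gamma_1,\dots,\gamma_m$ be positive integers.
Then
\[
 B_{\bk}(g,h_1^{\gamma_1},\dots,h_m^{\gamma_m})
 =B_{\bk}(g,h_1,\dots,h_m)\prod_{j=1}^m
 \frac{\gamma_j(\gamma_j+1)\cdots(\gamma_j+k_j-1)}{k_j!}\,h_j^{\gamma_j-1}.
\]
\end{lemma}

\begin{proof}
By the Laplace expansion,
\[
 B_{\bk}(g_0,\dots,g_m)=\sum\pm\prod_{j=0}^m\Omega_{I_jJ_j}g_j .
\]
The sum is over pairs of ordered partitions $(I_j)$, $(J_j)$ of $[N]$ with
$|I_j|=|J_j|=k_j$, and the signs do not depend on the $g_j$. Now compare (F4)
for exponent $\gamma$ with (F4) for exponent $1$, and substitute $I+xM$ for
$M$. For $h=\det(I+xM)$ and index sets of size $k$, this gives
\[
 \Omega_{I_jJ_j}h^\gamma=\frac{\gamma(\gamma+1)\cdots(\gamma+k-1)}{k!}\,
 h^{\gamma-1}\,\Omega_{I_jJ_j}h .
\]
Use this in each factor with $j\ge1$.
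\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We may assume $c_0=0$: the general case follows by adding one more factor, with
$x_{m+1}=0$ and $c_{m+1}=c_0$. The entries of $[K_{\bc}]$ lie in
$\Z[\bx,\bc]$, and rescaling the basis multiplies minors by positive numbers.
So it suffices to prove coefficientwise nonnegativity for the matrix $P$ of
$K=K_{\bc}$ in the basis $u^k$.

Let $K^{(a)}$ denote $K$ acting on the variable $u_a$. For each set $J$ of $N$
columns,
\[
 K^{(1)}\cdots K^{(N)}a_J=\sum_I\det(P_{IJ})\,a_I .
\]
Thus the $N\times N$ minors of $P$ are the Schur coefficients of the
polynomials
\[
 G_\lambda=V^{-1}K^{(1)}\cdots K^{(N)}(Vs_\lambda).
\]

Suppose first that $c_j=\gamma_jx_j$ with $\gamma_j$ a positive integer. Then
$K=QW^{-1}\partial\,W$, where $W=\prod_j(1+x_ju)^{\gamma_j}$. Since
$h_j=\prod_a(1+x_ju_a)$, formula \eqref{radial} gives
\[
 G_\lambda=\Bigl(\prod_jh_j^{1-\gamma_j}\Bigr)\,
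 \Omega\Bigl(s_\lambda\prod_jh_j^{\gamma_j}\Bigr).
\]
Apply \eqref{leibniz} and Lemma~\ref{powers}. The powers of $h_j$ cancel. Next
expand $h_j=\sum_lx_j^l\,s_{(1^l)}$, noting that $k_j$ derivatives annihilate
the terms with $l<k_j$. The result is
\begin{equation}\label{formula}
\begin{split}
 G_\lambda=\sum_{\bk}\ \sum_{l_1\ge k_1,\dots,l_m\ge k_m}
 &B_{\bk}\bigl(s_\lambda,s_{(1^{l_1})},\dots,s_{(1^{l_m})}\bigr)\\
 &\times\prod_{j=1}^m
 \frac{c_j(c_j+x_j)\cdots\bigl(c_j+(k_j-1)x_j\bigr)}{k_j!}\;x_j^{\,l_j-k_j}.
\end{split}
\end{equation}
Both sides are polynomials in $\bx,\bc$, and they agree whenever each
$c_j/x_j$ is a positive integer. Hence \eqref{formula} holds identically. The
product on the right has nonnegative coefficients, and Lemma~\ref{schur}
finishes the proof.
\end{proof}

\section{Proofs of the main results over a general ring}\label{sec.ring}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
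Work first in $\Q[\bpsi,\bx,\bb,\bc]$, and set $b_0=0$. Put
\begin{equation}\label{defE}
 E(u)=\prod_{j=1}^m(1+x_ju)^{b_j/x_j},\qquad\text{so that}\qquad
 \frac{E'}{E}=\sum_{j=1}^m\frac{b_j}{1+x_ju}.
\end{equation}
Then $D=\Phi\partial+Z=E\,\Psi K_{\bc}$, and as operators
$K_{\bc}E^n=E^nK_{\bc+n\bb}$. By induction on $n$,
\[
 D^n=E^n\,(\Psi K_{\bc+(n-1)\bb})\cdots(\Psi K_{\bc+\bb})(\Psi K_{\bc}).
\]
Since $E(0)=1$, equation \eqref{output} becomes
\begin{equation}\label{product}
 L_{n,k}(\bphi,\bzeta)=(P_{n-1}\cdots P_1P_0)_{0k},\qquad
 P_l=[\Psi]\,[K_{\bc+l\bb}] .
\end{equation}
In particular $L_{n,k}(\bphi,\bzeta)\in\Z[\bpsi,\bx,\bb,\bc]$, and we may
specialize to $R$. Each $P_l$ is then TP$_r$, by (F2) and
Proposition~\ref{key}. Apply Lemma~\ref{varying}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b,c) for $\bb=\bm0$]
By \eqref{rowgen} and \eqref{product}, we have
$L_n(\bphi,\bzeta,y)=(P^n)_{00}$, where $P=[\Psi][K_{\bc}]$ with $c_0$ replaced
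by $c_0+y$. This matrix is TP$_r$ in $R[y]$, so (b) follows from (F1).

For (c), apply (b) in the ring $R[s]$, with $s\bc$ in place of $\bc$, and set
$y=0$. We have
$L_{n+1,0}(\bphi,s\bzeta)=s\,T_{n+1}(\bphi,\bzeta)+O(s^2)$. So every
$N\times N$ Hankel minor of $(T_{n+1})$ is the coefficient of $s^N$ in the
corresponding Hankel minor of $(L_{n+1,0})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.mv}]
Take $R=\Z[\bx,\bc]$, $\Psi=1$, $\bb=\bm0$ and $c_0=0$. Then $\phi_i$ counts
the ways of assigning distinct types to $i$ children, and the coefficient of
$c_j$ in $\zeta_i$ counts those assignments that avoid type $j$. This proves
(a).

For (b), put $c_j=\gamma_jx_j$ and $y=0$, and let
$v_j(t)=x_j\Phi(U)/(1+x_jU)$. By \eqref{ode},
\[
 v_j(0)=x_j,\qquad v_j'=v_j\sum_{l\ne j}v_l,\qquad
 (e^C)'=e^C\sum_j\gamma_jv_j .
\]
Hence the $n$th derivative of $e^C$ at $t=0$ is
$(\mathcal D+\sum_j\gamma_jx_j)^n\,1$, and (b) is a specialization of (a).
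\end{proof}

\section{Real weights}\label{sec.real}

In this section we may assume that $r$ is finite, since the case $r=\infty$
follows by taking all $r$. Let $\HH_r$ be the set of real series
$f(t)=\sum_nf_nt^n/n!$ for which $(f_n)$ is Hankel-TP$_r$. It is closed under
coefficientwise limits.

\subsection{Hankel minors and mixed discriminants}

For $N\times N$ matrices $A_1,\dots,A_N$, put
\[
 \Delta(A_1,\dots,A_N)=\sum_{\sigma,\tau\in\mathfrak S_N}\sgn(\sigma\tau)
 \prod_{l=1}^N(A_l)_{\sigma(l)\tau(l)} .
\]
This is multilinear, and replacing every $A_l$ by $XA_lX^{\rm T}$ multiplies it
by $(\det X)^2$. For real vectors $v_l$ we have
$\Delta(v_1v_1^{\rm T},\dots,v_Nv_N^{\rm T})=\det(v_1,\dots,v_N)^2$. So
$\Delta\ge0$ on positive semidefinite matrices.

\begin{lemma}\label{mixed}
Every $N\times N$ Hankel minor of a sequence $(f_n)$ is a linear combination,
with universal nonnegative rational coefficients, of the quantities
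$\Delta(H^{(n_1)},\dots,H^{(n_N)})$, where
$H^{(n)}=(f_{n+i+j})_{0\le i,j<N}$.
\end{lemma}

\begin{proof}
Let $\ell$ be the linear functional sending $u_1^{n_1}\cdots u_N^{n_N}$ to
$f_{n_1}\cdots f_{n_N}$. The minor with rows $I$ and columns $J$ equals
$\ell(a_Ia_J)/N!=\ell(V^2s_\lambda s_\mu)/N!$. The polynomial $s_\lambda s_\mu$
has nonnegative coefficients, and
$\ell(V^2u_1^{n_1}\cdots u_N^{n_N})=\Delta(H^{(n_1)},\dots,H^{(n_N)})$.
\end{proof}

A real symmetric matrix with nonnegative principal minors is positive
semidefinite. Together with Lemma~\ref{mixed}, this shows that
\begin{equation}\label{psd}
 f\in\HH_r\iff (f_{n+i+j})_{0\le i,j<r}
 \text{ is positive semidefinite for every } n\ge0 .
\end{equation}
Let $\mathcal C$ be the set of elements of $\R[[z,s,t]]/(s^r,t^r)$ in which the
coefficient of each $z^n$ is a finite sum of terms $g(s)g(t)$ with $g$ a real
polynomial. Then \eqref{psd} says that $f\in\HH_r$ if and only if
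$f(z+s+t)\in\mathcal C$. The set $\mathcal C$ is closed under products and
nonnegative linear combinations, so the same holds for $\HH_r$.

\subsection{Exponentiation and composition}

\begin{proposition}\label{exp}
Let $U$ be a real series with $U(0)=0$ and $U'\in\HH_r$, and write
$e^{yU(t)}=\sum_np_n(y)\,t^n/n!$. Then:
\begin{itemize}
\item[(a)] $(p_n(y))_{n\ge0}$ is coefficientwise Hankel-TP$_r$.
\item[(b)] $G(U)\in\HH_r$ for every $G\in\HH_r$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $U=\sum_{n\ge1}w_nt^n/n!$ and put $\Gamma=U(z+s+t)-U(s)-U(t)$. The
coefficient of $z^ns^it^j$ in $\Gamma$ is $w_{n+i+j}/(n!\,i!\,j!)$, except that
it is zero when $n=0$ and $ij=0$. By \eqref{psd} applied to $U'$, the matrices
$(w_{n+i+j})_{0\le i,j<r}$ for $n\ge1$ and the matrix
$(w_{i+j})_{1\le i,j<r}$ are positive semidefinite. Hence
$\Gamma\in\mathcal C$, and so $\Gamma^d\in\mathcal C$ for all $d$. Now compare
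coefficients in
\[
 e^{yU(z+s+t)}=e^{yU(s)}\,e^{yU(t)}\sum_{d\ge0}\frac{y^d\,\Gamma^d}{d!}.
\]
We obtain
\begin{equation}\label{gram}
 \Bigl(\frac{p_{n+i+j}(y)}{i!\,j!}\Bigr)_{0\le i,j<r}
 =X(y)\Bigl(\sum_dy^dA_{n,d}\Bigr)X(y)^{\rm T}.
\end{equation}
Here the $A_{n,d}$ are real positive semidefinite matrices, and the sum is
finite because $\Gamma$ has no constant term. The matrix
$X(y)_{ij}=[s^{i-j}]\,e^{yU(s)}$ is unit-lower-triangular, and its entries have
degree $<r$ in $y$.

(a) Since $X(y)$ is lower-triangular, \eqref{gram} also holds for the leading
$N\times N$ submatrices, for every $N\le r$. As $\det X(y)=1$, these factors
drop out of the mixed discriminants in Lemma~\ref{mixed}. By multilinearity,
what remains is a polynomial in $y$ with nonnegative coefficients.

(b) Write $G=\sum_kg_kt^k/k!$ and let $\ell(y^k)=g_k$. Then
$G(U)=\sum_n\ell(p_n)\,t^n/n!$. By \eqref{gram}, for any real $\xi_i$ the
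polynomial $\sum_{i,j<r}\xi_i\xi_j\,p_{n+i+j}(y)$ is a sum of terms
$y^dq(y)^2$ with $\deg q<r$. Each such term has $\ell(y^dq^2)\ge0$, by
\eqref{psd} for $G$. So $G(U)$ satisfies \eqref{psd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
(a) The ``if'' part is Proposition~\ref{exp}(a), with $U$ as in \eqref{ode}.
For the converse, use $L_{n+1}(\bphi,y)=y\,L_{n+1,1}(\bphi)+O(y^2)$ and take
the coefficient of $y^N$ in each $N\times N$ Hankel minor.

(b) Define $w_n\in\Z[x]$ by
\[
 \sum_{n\ge0}w_{n+1}t^n=\cfrac{1}{1-\cfrac{2t}{1-\cfrac{t}{1-xt}}}\;.
\]
Then $(w_1,\dots,w_5)=(1,\,2,\,6,\,18+2x,\,54+12x+2x^2)$. An S-fraction with
nonnegative coefficients generates a Hankel-totally positive sequence
\cite[Section~2.4]{PS}, so $(w_{n+1})$ is coefficientwise Hankel-totally
positive.

Let $U=\sum_nw_nt^n/n!$. Since $w_1=1$, there is a series
$\Phi\in\Q[x][[u]]$ with $U'=\Phi(U)$, and then $L_{n,1}(\bphi)=w_n$. Modulo
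$y^3$ we have
\begin{gather*}
 L_3\equiv6y+6y^2,\qquad L_4\equiv(18+2x)y+36y^2,\\
 L_5\equiv(54+12x+2x^2)y+(210+10x)y^2 .
\end{gather*}
Therefore $[y^3]\,(L_3L_5-L_4^2)=288-12x+12x^2$, which has a negative
coefficient.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}(b,c) for $R=\R$]
We reduce to the case $\bb=\bm0$ by a change of time. Put $\Phi_0=\Psi Q$ and
$Z_0=\Phi_0\cdot\bigl(c_0+\sum_jc_j/(1+x_ju)\bigr)$, so that $\Phi=\Phi_0E$ and
$Z=Z_0E$ with $E$ as in \eqref{defE}. Let $U_0'=\Phi_0(U_0)$ and $U_0(0)=0$.

The case $\bb=\bm0$ gives three series in $\HH_r$. Part (c) gives $Z_0(U_0)$
and, as a special case, $\Phi_0(U_0)$. Part (b), with $y=c_0=0$ and $b_j$ in
place of $c_j$, gives $G=E(U_0)$.

Let $\eta'=G(\eta)$ and $\eta(0)=0$. The Picard iterates $\eta_0=0$,
$\eta_{l+1}=\int_0^tG(\eta_l)$ converge coefficientwise to $\eta$. By
Proposition~\ref{exp}(b) and induction, each $\eta_l'$ lies in $\HH_r$, and so
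$\eta'\in\HH_r$.

The series $U=U_0\circ\eta$ satisfies $U'=\Phi_0(U)E(U)=\Phi(U)$, so it is the
series of \eqref{ode}. Using Proposition~\ref{exp}(b) again, and closure under
products,
\[
 U'=\bigl(\Phi_0(U_0)\circ\eta\bigr)\,\eta'\in\HH_r,\qquad
 C'=\bigl(Z_0(U_0)\circ\eta\bigr)\,\eta'\in\HH_r .
\]
The second statement is (c).

Finally, $e^C\in\HH_r$ by Proposition~\ref{exp}(a), so
$e^{C(z+s+t)}\in\mathcal C$. Multiplying $e^{yU}$ by $e^C$ therefore only
replaces $\Gamma^d$ by $e^{C(z+s+t)}\Gamma^d\in\mathcal C$ in the derivation of
\eqref{gram}. The proof of Proposition~\ref{exp}(a) then applies to
$e^{C+yU}$, which is the generating function of the $L_n(\bphi,\bzeta,y)$. This
proves (b).
\end{proof}

Corollary~\ref{cor.exp} is the case $b_j=(\theta_j-1)x_j$,
$c_1=\dots=c_m=0$, with $c_0=0$ in parts (a) and (b) and $c_0=1$ in part (c).

\section{Classification of the production matrices}\label{sec.converse}

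Call a real series PF if its coefficient sequence is Toeplitz-totally positive.
We use two classical theorems.
\begin{itemize}
\item The nonzero PF series are exactly those of the form
\[
 \kappa\,e^{\gamma u}u^p\prod_i\frac{1+\alpha_iu}{1-\beta_iu},
\]
with $\kappa>0$, $p\in\Z_{\ge0}$, $\gamma,\alpha_i,\beta_i\ge0$ and
$\sum_i(\alpha_i+\beta_i)<\infty$ \cite[p.~412]{Karlin}. In particular they are
meromorphic, with zeros in $(-\infty,0]$ and poles in $(0,\infty)$.
\item Let $F$ be holomorphic off $(-\infty,0]$, nonnegative on $(0,\infty)$,
and satisfy $\operatorname{Im}F\le0$ in the upper half-plane. Then
$F(u)=c_0+\int_{[0,\infty)}d\mu(v)/(u+v)$ with $c_0\ge0$ and $\mu$ a positive
measure \cite[Chapter~7]{SSV}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{converse}]
(ii)$\Rightarrow$(i). For each $m$, the series
$\Psi=\Phi/\prod_{j\le m}(1+x_ju)$ is PF. If the sum defining $Z$ is truncated
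at $j=m$, then (i) follows from (F2) and Proposition~\ref{key}. Now let
$m\to\infty$.

(i)$\Rightarrow$(ii). In the basis $u^k$, the entry of our matrix in position
$(i+n-1,k+n)$ is
\[
 (k+n)\phi_{i-k}+y\phi_{i-k-1}+s\zeta_{i-k-1}.
\]
Replace $y,s$ by $ny,ns$, divide by $n$, and let $n\to\infty$. We find that
$\Phi+yu\Phi+suZ$ is PF for all $y,s\ge0$. So $\Phi$ is PF, and by rescaling
and taking limits, $\kappa\Phi+yu\Phi+uZ$ is PF for all $\kappa,y\ge0$.

We may assume $Z\ne0$, so that none of these series vanishes identically. Then
$F=Z/\Phi$ is meromorphic and has no poles in the upper half-plane $\mathbb H$.
Moreover
\begin{equation}\label{nonzero}
 F(u)+y+\kappa/u\ne0\qquad(\kappa,y\ge0)
\end{equation}
for all $u\in\mathbb H$, and for all $u>0$ other than the poles of $\Phi$.

For $u\in\mathbb H$, the numbers $-y-\kappa/u$ fill the closed sector of
arguments $[\pi-\arg u,\,\pi]$. By \eqref{nonzero} and connectedness, there is
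a continuous branch of $\arg F$ on $\mathbb H$ with
\[
 -\pi<\arg F(u)<\pi-\arg u .
\]
This is a bounded harmonic function. It extends continuously to the real axis
outside a discrete set. On the negative half-axis its boundary values lie in
$[-\pi,0]$. On the positive half-axis we have $F>0$ by \eqref{nonzero}, so the
boundary value is $0$. By the Poisson formula, $-\pi\le\arg F\le0$ throughout
$\mathbb H$; that is, $\operatorname{Im}F\le0$ there.

The real poles of such a function are simple, so it changes sign at each of
them. Hence $F$ has no poles on $(0,\infty)$, and it has the integral
representation quoted above. Since $F$ is meromorphic and regular at $0$, the
measure $\mu$ consists of atoms corresponding to the negative poles of $F$.
These poles are zeros of $\Phi$, because $Z$ has no negative poles. Thus
$F=c_0+\sum_{j\ge1}c_j/(1+x_ju)$ with $c_j\ge0$ and
$\sum_{j\ge0}c_j=F(0)<\infty$.
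\end{proof}

\section{The remaining case}\label{sec.open}

\begin{problem}
Do parts (b) and (c) of Theorem~\ref{main} hold for $\bb\ne\bm0$ in every
partially ordered commutative ring?
\end{problem}

For $m=1$, $\Psi=1$ and $c_0=0$, formula \eqref{product} reduces to the
recurrence
\[
 L_{n,k}=\bigl(b_1(n-1)+x_1k+c_1\bigr)L_{n-1,k}+L_{n-1,k-1}.
\]
So a positive answer would prove a case of Sokal's conjecture on the
Graham--Knuth--Patashnik recurrence \cite{SS}. Salas \cite{Salas} has recently
established that conjecture at order $2$. Theorem~\ref{converse} shows that,
for nonintegral exponents, the production matrix $[\Phi\partial+y\Phi+sZ]$ is
not in general totally positive. Theorem~\ref{lift}(b) shows that (b) cannot be
deduced from (c) by a general lifting principle. A further idea therefore seems
to be needed.

\end{document}
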